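\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=0.9in]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{mainthm}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\bS}{\mathbb S}
\newcommand{\ep}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\cG}{\mathcal G}

\title[Large roll waves in two dimensions]{Large amplitude roll waves for the two dimensional inclined viscous shallow water equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35Q35, 35C07; Secondary 35B32, 34C26, 76A20}
\keywords{roll waves, viscous shallow water equations, global bifurcation, dimension breaking}

\begin{document}

\begin{abstract}
We study doubly periodic traveling waves of the viscous, capillary shallow water equations on an incline. Stevenson constructed such waves with small amplitude and asked whether they extend to large amplitude. We prove two results, each for all positive values of the viscosity and surface tension. First, every one of his local families lies in a connected set of smooth waves that attains either every larger tilt or every trough depth. Second, properly two dimensional roll waves of arbitrarily large amplitude exist: at mean depth one and at every sufficiently large tilt, there are waves whose crests exceed a prescribed height and whose troughs lie below a prescribed depth. The proofs combine equivariant degree theory, a priori estimates, and a count of the transverse Floquet multipliers of a relaxation oscillation.
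\end{abstract}
\maketitle

\section{Introduction}

A liquid layer running down a steep plane organizes itself into trains of tall ridges separated by thin films. These roll waves are far from the flat state, and their crests need not be straight. The rigorous theory has treated these two features separately: the known large waves depend on one spatial variable, and the known two dimensional waves are small. Here we construct waves that are both large and two dimensional, and we continue the small waves globally.

\subsection{The traveling wave system}

We use the nondimensional formulation of~\cite{S}. The viscosity $\mu>0$ and surface tension $\sigma>0$ are fixed, $\kappa$ is the tilt, and $\gamma$ is the wave speed relative to the uniform flow. The unknowns are a velocity $u:\R^2\to\R^2$ and a surface displacement $\eta:\R^2\to\R$. Throughout we write
\[
h=1+\eta,\qquad w=u-\gamma e_1,\qquad \bS u=\nabla u+\nabla u^{\mathrm t}+2(\nabla\cdot u)I.
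\]
Waves traveling straight down the slope solve
\begin{equation}\label{sys}
\begin{cases}
hw\cdot\nabla u+u-\mu\nabla\cdot(h\bS u)+h\nabla(1-\sigma\Delta)\eta=\kappa\eta e_1,\\
\nabla\cdot(hw)=0.
\end{cases}
\end{equation}
A \emph{roll wave} is a smooth solution $(u,\eta)\neq0$ that is periodic with respect to a lattice, with $h>0$ and $\eta$ of mean zero. It is \emph{properly two dimensional} if $e\cdot\nabla\eta\not\equiv0$ for every unit vector $e$. Reflection in $x_1$ changes the sign of $(\gamma,\kappa)$, so we only discuss positive tilts.

\subsection{Survey of previous work}

One dimensional roll waves go back to Dressler~\cite{D} and, with viscosity, to Needham and Merkin~\cite{NM}. See~\cite{BJNRZ} for their stability and~\cite{NR} for their modulation theory. Meng and Tice~\cite{MT} construct one dimensional bores for the viscous, capillary model. Yang and Zumbrun~\cite{YZ} study transverse instability and bifurcation of inviscid roll waves by analytical and numerical methods. Properly two dimensional viscous roll waves were first constructed by Stevenson~\cite{S}, by local bifurcation from the flat state. He left their extension to large amplitude as an open question.

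Three global results are close to ours. Stevenson and Tice~\cite{ST} continue forced stationary solutions of the two dimensional shallow water system until the forcing or the height diverges or the layer dries. Abraham and Wheeler~\cite{AW} obtain global curves of Navier--Stokes roll waves with a one dimensional surface. Hilder, To, and Wahl\'en~\cite{HTW} obtain global curves of doubly periodic inviscid waves. In the last two works the curve may be a closed loop, and none of the three guarantees that the amplitude becomes arbitrarily large.

The methods we borrow are as follows. Obtaining multidimensional waves from plane waves is known as dimension breaking; see~\cite{GHS,HTrW} for inviscid water waves. The cancellation of local invariants on a compact continuum is due to Alexander and Yorke~\cite{AY} and Ize~\cite{I}. The multiplier $\nabla\log h$ is that of Bresch and Desjardins~\cite{BD}, and the compound matrix criterion for orbital stability is Muldowney's~\cite{M}.

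\subsection{Main results and discussion}

We first recall the main theorem of~\cite{S}. For $k\in\R^2$ with $k_1>0$ put
\begin{equation}\label{disp}
\gamma(k)=\frac{|k|}{k_1}\sqrt{1+\sigma|k|^2},\qquad \kappa(k)=\gamma(k)(1+4\mu|k|^2).
\end{equation}
These pairs fill the set $\mathfrak E=\{(\gamma,\kappa)\in(1,\infty)^2:0<\kappa-\gamma\le 4\mu\sigma^{-1}\gamma(\gamma^2-1)\}$. Let $(\gamma_\star,\kappa_\star)\in\mathfrak E$ correspond to $k^\star$, with $k_2^\star\ge0$. Let $\T^2_L$ be the rectangular torus with sides $L_j=2\pi/k^\star_j$, taking $L_2=L_1$ if $k_2^\star=0$. Let $\mathbf X_L$ be the space of $(u,\eta)\in H^2\times H^3$ on this torus with $\eta$ of mean zero, $u_1$ and $\eta$ even in $x_2$, and $u_2$ odd in $x_2$. By~\cite[Theorem 1]{S}, the nontrivial solutions in $\R^2\times\mathbf X_L$ near $(\gamma_\star,\kappa_\star,0,0)$ form a smooth family parametrized by a small amplitude and a phase. We call it the \emph{local family}.

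Our first result continues this family.

\begin{mainthm}[Global continuation]\label{T1}
Let $(\gamma_\star,\kappa_\star)\in\mathfrak E$. The local family is contained in a connected set $\mathscr C\subset\R^2\times\mathbf X_L$ of roll waves for which at least one of the following holds.
\begin{enumerate}
\item For every $\kappa>\kappa_\star$, some wave in $\mathscr C$ has tilt $\kappa$.
\item For every $\delta\in(0,1)$, some wave in $\mathscr C$ has $\min h=\delta$.
\end{enumerate}
If $k_2^\star=0$, then the first item holds.
\end{mainthm}

Thus the family cannot end in a loop or in a return to the flat state. Nor can the speed, the height, or any derivative diverge unless the tilt diverges or the layer dries. Our second and principal result has no alternatives.

\begin{mainthm}[Roll waves of arbitrarily large amplitude]\label{T2}
Let $\mu,\sigma>0$ and $R>1$. There is $\kappa_0$ such that, for every $\kappa\ge\kappa_0$, system~\eqref{sys} has a properly two dimensional roll wave with tilt $\kappa$ satisfying
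\[
\max h>R\qquad\text{and}\qquad 0<\min h<1/R.
\]
\end{mainthm}

We record what is not proved. When $k_2^\star\ne0$ we do not exclude drying at finite tilt, nor do we exclude that $\mathscr C$ contains plane waves. The waves of Theorem~\ref{T2} are small transverse modulations of large plane waves. Their period lattice is produced by the proof and may be oblique, and we do not know whether they are connected to the local families.

We now outline the proofs, which are completed in Section~\ref{concl}. Theorem~\ref{T1} rests on a priori estimates and on the fact that all bifurcation points carry winding numbers of the same sign.

For Theorem~\ref{T2} we rescale so that bottom friction has a small coefficient $\ep$. At $\ep=0$ plane waves solve a third order equation depending on the mass flux $q$. In Section~\ref{profile} we show that, for small $q$, it has an attracting relaxation oscillation consisting of a tall drop and a very thin film.

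In Section~\ref{linear} we linearize about this wave with transverse wavenumber $k$ and obtain a periodic system of order six. For large $k$, three of its Floquet multipliers lie outside the unit circle. For $k=\ep$ at most two do, because the transverse pressure carried by one period grows as the flux decreases. This is a failure of a subcharacteristic condition in the sense of Whitham~\cite{W}. A multiplier must therefore cross the circle, and in Section~\ref{nonlinear} we show that the crossing forces bifurcation.

\subsection{Conventions of notation}

The letters $C$ and $c$ denote positive constants that may change from line to line. In Section~\ref{profile} they depend only on $\mu/\sqrt\sigma$, and $o(1)$ refers to the limit $q\to0$, uniformly over the solutions considered. A prime denotes $d/dx$ and a dot denotes $d/dq$. We write $f_\pm=\max\{\pm f,0\}$, and $H^s_\bullet$ for the functions in $H^s$ of mean zero.

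\section{Profile Analysis}\label{profile}

\subsection{Rescaling and plane waves}

Given $\kappa>0$, set $\lambda=(\sigma/\kappa)^{1/3}$. Use coordinates $(x,y)=(x_1,x_2)/\lambda$ and measure $w$ in units of $\sqrt\sigma/\lambda$. With
\[
\nu=\mu/\sqrt\sigma,\qquad \ep=\lambda^2/\sqrt\sigma,\qquad b=1+\gamma/\kappa,
\]
system~\eqref{sys} becomes
\begin{equation}\label{scaled}
\begin{gathered}
\nabla\cdot(hw)=0,\qquad \nabla\cdot\Pi+\ep w=(h-b)e_1,\\
\Pi=hw\otimes w-\nu h\bS w+\Big(\frac{\ep h^2}{2\sqrt\sigma}-h\Delta h-\frac12|\nabla h|^2\Big)I+\nabla h\otimes\nabla h .
\end{gathered}
\end{equation}
Large $\kappa$ corresponds to small $\ep$. For a plane wave $h=h(x)$, $w=-qh^{-1}e_1$, put
\[
S=-\Pi_{11},\qquad T=S+q^2/h,\qquad \psi=h'/h,\qquad F=hh''-\tfrac12h'^2 .
\]
Then~\eqref{scaled} reads
\begin{equation}\label{odeeps}
F+4\nu q\psi=T+\frac{\ep h^2}{2\sqrt\sigma},\qquad S'=b-h-\frac{\ep q}h .
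\end{equation}
We write this as $U'=\Phi(U;q,b,\ep)$ for $U=(h,h',S)$. The transverse stress is
\begin{equation}\label{Xi}
\Pi_{22}=\Xi(U;q):=-T+2\nu q\psi-h'^2 .
\end{equation}
For the rest of this section $\ep=0$ and $b=1$, so that
\begin{equation}\label{ode}
F+4\nu q\psi=T,\qquad S'=1-h .
\end{equation}
If a solution of~\eqref{ode} has period $\ell$, then $h$ has mean one. We let $\phi$ be the periodic solution of $\nu h\phi'+q\phi=F+3\nu q\psi$, and define
\begin{equation}\label{PY}
P=\int_0^\ell\Xi=\frac12\int_0^\ell h'^2,\qquad Y_0=\int_0^\ell\phi,\qquad Y_1=\int_0^\ell h\phi .
\end{equation}

\begin{prop}[Large plane waves]\label{plane}
For small $q>0$, equation~\eqref{ode} has a periodic solution, real analytic in $q$ together with its period $\ell$, with the following properties.
\begin{enumerate}
\item As $q\to0$ we have $\max h\to\infty$, $\min h\to0$, $\ell\to\infty$, and $P/\ell\to\infty$. The function $h''$ has a simple zero.
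\item The Floquet multipliers are $1,\rho_1,\rho_2$ with $|\rho_1|,|\rho_2|<1$.
\item $Y_1<Y_0$ and $qY_0\ge-P$.
\end{enumerate}
\end{prop}

\subsection{Analysis of one circuit}

Let $N=\log(1/q)$ and $g=\sqrt h$. We have $F=2g^3g''=h^2(\psi'+\frac12\psi^2)=(hh')'-\frac32h'^2$. The last form gives, on every interval $I$,
\begin{equation}\label{int}
\int_IT=\big[4\nu q\log h+hh'\big]_{\pd I}-\frac32\int_Ih'^2 .
\end{equation}
The first form gives
\begin{equation}\label{lien}
g'=p+\frac{4\nu q}{3g^3},\qquad p'=\frac T{2g^3},\qquad S'=1-g^2,
\end{equation}
where the first equation defines $p$. In particular, solutions continue as long as $h$ stays in a compact subset of $(0,\infty)$. With $Z=T-2\nu q\psi$, the second form gives
\[
h^2\psi'=Z-2\nu q\psi-\tfrac12h^2\psi^2,\qquad
Z'=1-h-\frac{2\nu q}{h^2}Z+\frac{q^2(4\nu^2-h)}{h^2}\psi+\nu q\psi^2 .
\]
Hence, as long as $h\le h_*=\min\{1/2,4\nu^2\}$, a solution that has $\psi,Z\ge0$ at some point has $\psi,Z>0$ afterwards. It then satisfies
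\begin{equation}\label{cone}
T\ge0,\qquad 0\le h'\le\frac{hT}{2\nu q}=\frac{Sh+q^2}{2\nu q}.
\end{equation}

\begin{lem}[The film]\label{film}
Let $q$ be small, and suppose that $\psi,Z\ge0$, $S\le-1$, and $h\ge q^6$ at a point $a$. Then $S$ has a next zero $a'$. On $(a,a']$ we have $\psi,Z>0$, $h'\le q/(2\nu)$, $|S|h\le q^2$, and $h\le Cq^{3/2}$. On $[a+\frac12,a']$ we have $T\le C\sqrt{qN}$.
\end{lem}
\begin{proof}
While $h\le h_*$ and $S\le0$, \eqref{cone} gives $|S|h\le q^2$ and $h'\le q/(2\nu)$. So $h\le q^{3/2}$ until $S=-\sqrt q$. After that $S$ vanishes within a distance $2\sqrt q$, and $h\le Cq^{3/2}<h_*$ throughout.

By~\eqref{int}, $\int_a^{a'}T\le CqN$. Since $T\ge0$ and $T'\le1$, this integral is at least $\frac12T(x)\min\{T(x),\frac12\}$ for each $x\in[a+\frac12,a']$.
\end{proof}

The set $\mathcal T=\{S=-1,\ \psi\ge0,\ Z\ge0,\ T\le1\}$ is a triangle in the coordinates $(\psi,T)$. Lemma~\ref{film} applies to every solution starting in $\mathcal T$. We place the origin at the first zero of $S$, so that
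\begin{equation}\label{zero}
h(0)\le Cq^{3/2},\qquad q^2/h(0)=T(0)\le C\sqrt{qN}.
\end{equation}

\begin{lem}[The drop]\label{drop}
Let $q$ be small. For each solution starting in $\mathcal T$ there are points $0<a_1<a_2<a_3$ and a number $K$ with
\begin{equation}\label{K}
qK^4\ge cN^3,\qquad K\le Cq^{-7/8},
\end{equation}
such that the following hold.
\begin{enumerate}
\item On $[0,a_1]$, $h$ increases to $1$ and $T=o(1)$. Moreover $a_1=o(1)$ and $\int_0^{a_1}h'^2/h=o(K^2)$.
\item On $[a_1,a_2]$, $h\ge1$ has one critical point and $h''$ has a simple zero. Moreover $a_2-a_1=(3+o(1))K$, and $K^{-3}h(a_1+Ks)=s^2/2-s^3/6+o(1)$ in $C^2$.
\item On $[a_2,a_3]$, $h$ decreases from $1$, $|h'|\le CK^2$, $q^2/h\le CK^4$, and $S=-(\frac98+o(1))K^4$. Moreover $a_3-a_2\le CK$.
\item The hypotheses of Lemma~\ref{film} hold at $a_3$.
\end{enumerate}
\end{lem}
\begin{proof}
\emph{Leaving the film.} For $x>0$, and while $h\le1$, the function $S$ increases and so $T>0$. Hence $\psi$ stays positive and $p$ increases. While $h\le h_*$ we also have $x/2\le S\le x$, so~\eqref{cone} and Gronwall's inequality give
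\[
h(x)\le e^{x^2/(4\nu q)}\big(h(0)+qx/(2\nu)\big).
\]
Therefore $h\le q$ at $x_*=\sqrt{\nu qN}$, and beyond this point $T\ge s_*:=x_*/2$. While $h\le q^{2/3}$, \eqref{int} and~\eqref{cone} give $x^2/4\le CqN+Cq^{1/3}x$. So $h$ reaches $q^{2/3}$ at some $x\le Cq^{1/3}$.

Put $g_1=(q^2/s_*)^{1/4}$ and $p_1=q/g_1^3=g_1s_*/q$. Then $g_1^2$ is comparable to $q^{3/4}N^{-1/4}$, and $p_1$ to $q^{-1/8}N^{3/8}$. For fixed $A>1$ and small $q$ we thus have $q\le g_1^2<A^2g_1^2\le q^{2/3}$. Suppose that $p\le A^{-3}p_1$ for $g_1\le g\le Ag_1$. Then~\eqref{lien} gives, in this range,
\[
\frac{dp}{dg}=\frac T{2g^3p+8\nu q/3}\ge\frac{s_*}{(2+8\nu/3)q}.
\]
Since $p\ge-4\nu p_1/3$ at $g=g_1$, this is impossible for a large constant $A=A(\nu)$. Thus $g'\ge p\ge cp_1$ once $h\ge q^{2/3}$, and $h$ reaches $1$ at some $a_1\le Cq^{1/8}$. Setting $K=2g'(a_1)^2$, we obtain the first bound in~\eqref{K}.

On $[0,a_1]$ we have $T\le a_1+T(0)\le Cq^{1/8}$. Where $h\le q$, \eqref{cone} gives $g'\le Cq^{-3/8}$. Where $h\ge q$, we integrate $(g'^2)'\le Tg'/g^3$ and find $g'^2\le Cq^{-7/8}$. This proves the second bound in~\eqref{K}. It also gives $\int_0^{a_1}h'^2/h\le4\sup g'\le Cq^{-7/16}=o(K^2)$.

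\emph{The drop.} At $a_1$ we have $h'=\sqrt{2K}$, and $h''=K+o(1)$ by~\eqref{ode}. Differentiating~\eqref{ode} gives
\begin{equation}\label{third}
h'''+1=\frac1h-\frac{4\nu q\psi'}h-\frac{q^2\psi}{h^2}.
\end{equation}
Let $t=x-a_1$. Consider the maximal interval on which $t\le4K$, $h\ge1$, and $|h''-(K-t)|\le K/100$. On it, $h$ has at most one critical point and $|h'|\le CK^2$. Also $h\ge1+cKt^2$ for $t\le5K/2$, and $h'\le-cK^2$ for $t\ge5K/2$. Hence $\int h^{-1}\le C$ and $\int|h'|h^{-2}\le2$.

Since $|\psi'|\le|h''|/h+h'^2/h^2$, the right side of~\eqref{third} has $L^1$ norm at most $C(1+qK^2)=o(K)$. Thus $h''=K-t+o(K)$, and the interval ends at a point $a_2$ where $h=1$. The zero of $h''$ near $t=K$ is simple, because $h'''=-1+o(1)$ there by~\eqref{third}. This proves the second item. Integrating $S'=1-h$ gives $S_2:=-S(a_2)=(\frac98+o(1))K^4$.

\emph{The front.} After $a_2$, and while $h'<0$, we have $S\ge-S_2$ and
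\[
\Big(\frac{g'^2}2-\frac{S_2}{4g^2}+\frac{q^2}{8g^4}\Big)'=\frac{(S+S_2)g'}{2g^3}-\frac{4\nu qg'^2}{g^4}\le0 .
\]
The quantity in parentheses is initially at most $CK^4$. Multiplying it by $h\le1$ gives $h'^2+q^2/h\le CK^4$. In particular $h\ge q^6$, and~\eqref{int} gives $|\int_IT|\le CK^2$ on each subinterval $I$.

While $h\ge1/2$ and $x-a_2\le1$ we have $T\le-S_2/2$, so $h$ falls below $1/2$ within unit distance. Thereafter $T'=1-h-q^2\psi/h\ge1/2$. An interval of length $l$ on which $T'\ge1/2$ contains a subinterval with $|\int T|\ge l^2/16$. Therefore $h'$ first vanishes at some $a_3\le a_2+CK$. At that point $\psi=0$ and $Z=T=h^2\psi'\ge0$.
\end{proof}

\subsection{The periodic orbit}

\begin{proof}[Proof of Proposition~\ref{plane}]
By Lemmas~\ref{film} and~\ref{drop}, every solution starting in $\mathcal T$ next crosses $\{S=-1\}$ in the increasing direction at an interior point of $\mathcal T$. The crossing is transverse, so the return map is analytic, and by Brouwer's theorem it has a fixed point. Consider any fixed point. The two lemmas give
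\[
\ell=(\tfrac98+o(1))K^4,\qquad P=(\tfrac9{20}+o(1))K^5,\qquad \max h\ge cK^3,\qquad \min h\le q^2.
\]
This proves the first item.

\emph{Attraction.} Put $d=4\nu q/h^2$ and $m=(\frac32T+q^2/h)/(4\nu q)$. The linearization of~\eqref{lien} is
\[
\delta g'=-d\,\delta g+\delta p,\qquad \delta p'=-dm\,\delta g+\frac{dg}{8\nu q}\,\delta S,\qquad \delta S'=-2g\,\delta g .
\]
For a pair of solutions, the minors $z_1=\delta g\wedge\delta p$, $z_2=\delta g\wedge\delta S$, and $z_3=\delta p\wedge\delta S$ solve
\[
z_1'=-dz_1+\frac{dg}{8\nu q}z_2,\qquad z_2'=-dz_2+z_3,\qquad z_3'=-dmz_2+2gz_1 .
\]
This system has multipliers $\rho_1$, $\rho_2$, $\rho_1\rho_2$, so it suffices to show that its solutions decay. Along the whole orbit, $|m|+g/(8\nu q)+2g\le\Theta:=CK^4/q$. Hence $n_1=|z_1|+\Theta|z_2|+|z_3|$ satisfies $n_1'\le\Theta n_1$.

Let $I$ be the part of $[a_3+1,\ell]$ on which $S\le-1$, and put $m_0=-S/(4\nu q)$ there. By Lemma~\ref{film}, on $I$ we have $m=(1+o(1))m_0$, $m_0=o(d)$, $|m_0'|\le m_0$, and $g\le q$. The variable $z=z_3-m_0z_2$ satisfies
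\[
z'=-m_0z+o(dm_0)z_2+2gz_1,\qquad z_2'=-(d-m_0)z_2+z .
\]
It follows that $n_2=|z_1|+\frac14m_0|z_2|+|z|$ satisfies $n_2'\le-\frac12m_0n_2$ on $I$.

Now $\int_Im_0\ge cK^8/q$, and the rest of the period has length at most $CK$. The norms $n_1$ and $n_2$ agree up to a factor $C\Theta$. Over one period, solutions therefore contract by the factor $C\Theta^2\exp((CK^5-cK^8)/q)<1$. This proves the second item.

Every fixed point thus has index $+1$, so there is exactly one. By the implicit function theorem it is analytic in $q$.

\emph{The averages $Y_0$ and $Y_1$.} Let $\cG f$ denote the periodic solution of $\nu h\chi'+q\chi=f$. The operator $\cG$ preserves order, and $\cG1=1/q$. We have
\[
\phi=h'/\nu+\cG\big[3\nu q\psi-qh'/\nu-\tfrac12h'^2\big].
\]
Put $f^+=3\nu q\psi_+$, $f^-=3\nu q\psi_-+h'^2$, and $\chi^\pm=\cG f^\pm\ge0$. Then
\begin{equation}\label{phibound}
-\chi^--Cq\le\phi-h'/\nu\le\chi^+-\tfrac14\cG[h'^2]+Cq .
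\end{equation}
The functions $\chi^\pm$ are bounded by a power of $1/q$. On $[a_3+1,\ell]$, Lemma~\ref{film} gives $f^\pm\le C\sqrt{qN}$, and the relaxation rate $q/(\nu h)$ is at least $cq^{-1/2}$. Hence $\chi^\pm(0)=\chi^\pm(\ell)\le C\sqrt{N/q}$.

On $[0,a_2]$ we integrate $(\chi^\pm)'\le f^\pm/(\nu h)$. By~\eqref{zero}, \eqref{K}, and Lemma~\ref{drop},
\[
\chi^+\le\chi^+(0)+\frac{3q}{h(0)}\le\frac{CK^2}N,\qquad \chi^-\le CK^2N\qquad\text{on }[0,a_2].
\]
On $[a_2,\ell]$ we have $h\le1$ and $\nu h'\le q/2$. Integrating $\nu(h\chi^\pm)'+(q-\nu h')\chi^\pm=f^\pm$ gives
\[
\int_{a_2}^\ell\chi^\pm\le\frac2q\Big(\nu\chi^\pm(a_2)+\int_{a_2}^\ell f^\pm\Big)\le\frac{CK^2N}q\le\frac{CK^6}{N^2}.
\]
Thus $\int_0^\ell h\chi^+$ and $\int_0^\ell\chi^-$ are both $o(K^6)$.

Finally, for $x-a_1\in[K/2,2K]$ we have $h'^2/h\ge0$ and $\int q/h=o(1)$, while $h'^2/h\ge cK$ for $x-a_1\in[K/2,K]$. So $\cG[h'^2]\ge cK^2$ for $x-a_1\in[K,2K]$, and there $h\ge cK^3$. By~\eqref{phibound}, $Y_1\le-cK^6$ and $Y_0\ge-o(K^6)$. The third item follows, since $qK\to0$ and $P\ge cK^5$.
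\end{proof}

\section{Linear Analysis}\label{linear}

\subsection{Selection of a plane wave}

We cannot estimate $\dot\ell$ and $\dot P$ at a given $q$, but their integrals provide enough information.

\begin{lem}[Choice of the flux]\label{choice}
There are arbitrarily small $q>0$ for which one of the following holds:
\[
\text{\rm(a)}\quad\dot\ell>0;\qquad\qquad\text{\rm(b)}\quad\dot\ell<0\ \text{ and }\ \ell\dot P+qY_0\dot\ell<0 .
\]
\end{lem}
\begin{proof}
Suppose not. Then $\dot\ell\le0$ for small $q$. The zeros of $\dot\ell$ are isolated, since $\ell$ is analytic and unbounded. By continuity, $\ell\dot P\ge-qY_0\dot\ell\ge P\dot\ell$ for all small $q$. So $P/\ell$ is nondecreasing in $q$, contradicting $P/\ell\to\infty$ as $q\to0$.
\end{proof}

Fix such a $q$, and let $U$ and $\ell$ be the corresponding orbit and period. Differentiating the periodicity relation in $q$ gives
\begin{equation}\label{Udot}
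\dot U(\cdot+\ell)-\dot U=-\dot\ell\,U'.
\end{equation}
Since the multiplier $1$ is simple and $|\rho_1|,|\rho_2|<1$, for $j\in\{1,2\}$ we also have
\begin{equation}\label{simple}
W'=D\Phi\,W\ \text{ and }\ W(\cdot+j\ell)-W\in\R U'\quad\Longrightarrow\quad W\in\R U' .
\end{equation}

\begin{lem}[Persistence]\label{persist}
For small $\ep\ge0$, equation~\eqref{odeeps} has an $\ell$-periodic solution $U_\ep$ whose height has mean one. This solution and its parameters $(q_\ep,b_\ep)$ are smooth in $\ep$ and equal $U$ and $(q,1)$ at $\ep=0$.

For small $\ep>0$, linearize~\eqref{scaled} at this wave in the variables $(w,h,b)$. Every $y$-independent, $2\ell$-periodic solution of the linearized system whose height component has mean zero is a multiple of the translation mode.
\end{lem}
\begin{proof}
For $j\in\{1,2\}$ consider the map sending an initial value in $\{S=0\}$ and parameters $(q,b)$ to $\big(U(j\ell)-U(0),\int_0^{j\ell}(h-1)\big)\in\R^4$. At $\ep=0$, an element of the kernel of its derivative is a $j\ell$-periodic solution $W=(\zeta,\zeta',s)$ of
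\[
W'=D\Phi\,W+\delta q\,\pd_q\Phi+\delta b\,\pd_b\Phi,\qquad \int_0^{j\ell}\zeta=0,\qquad s(0)=0 .
\]
From $s'=\delta b-\zeta$ we get $\delta b=0$. Applying~\eqref{Udot} and~\eqref{simple} to $W-\delta q\,\dot U$ gives $\dot\ell\,\delta q=0$ and then $W\in\R U'$. Since $s(0)=0$, we get $W=0$.

So the derivative is invertible, and it remains so for small $\ep$. This gives both the wave and the claim about $(w_1,h,b)$. The variation $v_2$ of $w_2$ solves $-q_\ep v_2'-\nu(hv_2')'+\ep v_2=0$. Testing with $v_2$ shows that it vanishes when $\ep>0$.
\end{proof}

\subsection{Analysis of the transverse multipliers}

We linearize~\eqref{scaled} at the wave of Lemma~\ref{persist}, dropping the subscript $\ep$ from $h$ and $q$. For $k>0$ take
\[
\delta h=\zeta(x)\cos ky,\qquad \delta w=\big(v(x)\cos ky,\ kV(x)\sin ky\big).
\]
Define $r,s,\tau$ by $\delta(hw_1)=-kr\cos ky$, $\delta\Pi_{11}=-s\cos ky$, and $\delta\Pi_{12}=k\tau\sin ky$. Explicitly,
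\[
hv=q\zeta/h-kr,\qquad \tau=-qV-\nu h(V'-v)-h'\zeta .
\]
Continuity gives $r'=khV$. The momentum equations give $s'=-\zeta+\ep v+k^2\tau$ and $(\tau'+\ep V)\cos ky=\delta\Pi_{22}$. The variations $\delta\Pi_{11}$ and $\delta\Pi_{22}$ are those of a plane wave with $\delta q=kr$, up to constant multiples of $k^2hV$ and $k^2h\zeta$. With $W=(\zeta,\zeta',s)$ we therefore obtain
\begin{equation}\label{floq}
\begin{aligned}
W'&=D\Phi\,W+kr\,\pd_q\Phi+O(k^2),& r'&=khV,\\
\tau'&=D\Xi\,W+kr\,\pd_q\Xi-\ep V+O(k^2),\qquad& \nu hV'&=-qV-\tau+(\nu q/h-h')\zeta-\nu kr .
\end{aligned}
\end{equation}
Here $O(k^2)$ stands for $k^2$ times a linear form in the unknowns, with periodic coefficients that are smooth in $\ep$. Complex solutions of~\eqref{floq} describe the perturbations $(\zeta,v,-\mathrm ikV)e^{\mathrm iky}$.

Let $M(k)$ be the monodromy matrix of~\eqref{floq} over one period $\ell$. It is a real $6\times6$ matrix, analytic in $k$. Let $n(k)$ count its eigenvalues of modulus greater than one, with multiplicity.

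\begin{prop}[Long transverse waves]\label{long}
For small $\ep>0$, the matrix $M(\ep)$ has no eigenvalue on the unit circle. In case {\rm(a)} of Lemma~\ref{choice}, $n(\ep)=2$. In case {\rm(b)}, $n(\ep)=1$ and $\det(I-M(\ep)\otimes M(\ep))\ne0$.
\end{prop}
\begin{proof}
Set $\ep=k$ and regard~\eqref{floq} as a smooth function of $k$. At $k=0$ it is block triangular, with multipliers
\[
1,\quad1,\quad1,\quad\rho_1,\quad\rho_2,\quad\exp\Big(-\int_0^\ell\frac q{\nu h}\Big).
\]
It then has the periodic solutions
\[
W=\xi U',\qquad r=\text{constant},\qquad \tau=\xi\,\Xi+\tau_0,\qquad V=\xi\phi-\tau_0/q,
\]
because $-\Xi+\nu q\psi-h'^2=F+3\nu q\psi$. So the multiplier $1$ is semisimple, and $(\xi,r,\tau_0)$ are coordinates on its eigenspace. On the corresponding invariant subspace for small $k$, the monodromy is $I+kJ+O(k^2)$ for a $3\times3$ matrix $J$. We now compute $(\hat\xi,\hat r,\hat\tau_0)=J(\xi,r,\tau_0)$.

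Take a smooth family of solutions in these subspaces that reduces at $k=0$ to the one displayed. Since $U_\ep'$ solves $W'=D\Phi\,W$ exactly, we have
\[
W=\xi U_\ep'+k(r\dot U+W_0)+O(k^2),
\]
where $W_0$ solves the homogeneous equation at $k=0$. The increment of $W$ over one period is $k\hat\xi U'+O(k^2)$. By~\eqref{Udot} and~\eqref{simple}, $W_0\in\R U'$ and $\hat\xi=-\dot\ell r$.

Put $\alpha=\ell/q$. The equation for $r$ gives $\hat r=\int_0^\ell hV=Y_1\xi-\alpha\tau_0$.

In the equation for $\tau$, the terms $D\Xi\,U_\ep'$ and $D\Xi\,W_0$ are derivatives of periodic functions. By~\eqref{PY}, $\int_0^\ell(D\Xi\,\dot U+\pd_q\Xi)=\dot P-\dot\ell\,\Xi|_{x=0}$. Hence
\[
\hat\xi\,\Xi|_{x=0}+\hat\tau_0=r\big(\dot P-\dot\ell\,\Xi|_{x=0}\big)-Y_0\xi+\alpha\tau_0 .
\]
Altogether,
\[
J=\begin{pmatrix}0&-\dot\ell&0\\ Y_1&0&-\alpha\\ -Y_0&\dot P&\alpha\end{pmatrix},\qquad
\det(z-J)=z^3-\alpha z^2+(\dot\ell Y_1+\alpha\dot P)z-\alpha\dot\ell(Y_1-Y_0).
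\]
The eigenvalues $\lambda_1,\lambda_2,\lambda_3$ of $J$ therefore satisfy
\[
\sum_j\lambda_j=\alpha>0,\qquad \prod_j\lambda_j=\alpha\dot\ell(Y_1-Y_0),\qquad \prod_{i<j}(\lambda_i+\lambda_j)=\frac\alpha q\big(\ell\dot P+qY_0\dot\ell\big).
\]
Recall that $Y_1<Y_0$. In case (a) the product of the eigenvalues is negative. A purely imaginary pair would force the third eigenvalue to be $\alpha$ and the product to be nonnegative, so there is none. An odd number of eigenvalues lie in the left half plane, and since the sum is positive, exactly one does.

In case (b) the product is positive and the last expression is negative. So $\lambda_i+\lambda_j\ne0$ for all $i,j$, and the eigenvalues do not all lie in the right half plane. An even number lie in the left half plane, hence exactly two.

Three multipliers equal $1+k\lambda_j+o(k)$, and the other three stay in a compact subset of the open unit disk. All the assertions follow.
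\end{proof}

\begin{lem}[Short transverse waves]\label{short}
Fix a small $\ep>0$. For all large $k$, $M(k)$ has no eigenvalue on the unit circle and $n(k)=3$.
\end{lem}
\begin{proof}
Divide both linearized equations by $h$. The resulting operator on $(\delta w,\delta h)$ is $\mathcal L_0+\mathcal L_1$, where
\[
\mathcal L_0(\delta w,\delta h)=\big(-\nu\Delta\delta w-3\nu\nabla\nabla\cdot\delta w-\nabla\Delta\delta h,\ \nabla\cdot\delta w\big)
\]
and $\mathcal L_1$ is bounded from $H^1\times H^2$ to $L^2\times H^1$. Consider Bloch functions with transverse wavenumber $k\ge1$ and any unimodular multiplier. By Fourier series, $\mathcal L_0^{-1}$ is uniformly bounded on them from $L^2\times H^1$ to $H^2\times H^3$. So $\mathcal L_0^{-1}\mathcal L_1$ has norm $O(1/k)$, and for large $k$ the operator $\mathcal L_0+t\mathcal L_1$ is injective for all $t\in[0,1]$.

For each $t$, the equation $(\mathcal L_0+t\mathcal L_1)(\delta w,\delta h)=0$ is a regular first order system for $(\zeta,\zeta',\zeta'',v,V,V')$. Indeed, its last component gives $v'$, and the other two then give $V''$ and $\zeta'''$. Hence the number of multipliers outside the circle does not depend on $t$. At $t=0$ the exponents are $k$ and $-k$, each with multiplicity three.
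\end{proof}

The last lemma of this section ensures that transverse modes are visible on the surface.

\begin{lem}[Modes deform the surface]\label{surface}
For small $\ep>0$ and every $k>0$, a solution of~\eqref{floq} with $\zeta\equiv0$ vanishes identically.
\end{lem}
\begin{proof}
Write $\mathbf v=\delta w$ and $w_1=-q/h$. If $\zeta\equiv0$, then $\nabla\cdot\mathbf v=-\psi\mathbf v_1$ and
\[
w_1\pd_x\mathbf v+w_1'\mathbf v_1e_1-\nu\big(\Delta\mathbf v+3\nabla\nabla\cdot\mathbf v+\psi\,(\bS\mathbf v)e_1\big)+\ep\mathbf v/h=0 .
\]
The first component reads
\[
\nu(v''-k^2v)=(w_1+\nu\psi)v'+\big(w_1'+3\nu\psi'+2\nu\psi^2+\ep/h\big)v .
\]
Take the divergence of the vector equation and use this identity to eliminate $v''-k^2v$. With $\varrho=h''/h$, the result is
\[
6\nu\varrho\,v'+\big(4\nu\varrho'+(6\nu\psi-2w_1)\varrho+\ep\psi/h\big)v=0 .
\]
By Proposition~\ref{plane}, for small $\ep$ the function $\varrho$ has a simple zero at which $|\ep\psi/h|<4\nu|\varrho'|$. If the analytic function $v$ vanished there to finite order $j\ge0$, then $(6j+4)\nu\varrho'+\ep\psi/h=0$ at that point, which is impossible. So $v\equiv0$, and then $V\equiv0$ by the continuity equation.
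\end{proof}

\section{Nonlinear Analysis}\label{nonlinear}

\subsection{Abstract bifurcation}

Let $A(\lambda)$ be a smooth family of real or complex Fredholm operators of index zero. Choose vectors $f_j$ forming a basis of a complement of the range of $A(\lambda_0)$, and equally many functionals $l_j$ separating its kernel. For $\lambda$ near $\lambda_0$ and any vector $\mathsf b$, the system
\begin{equation}\label{border}
A(\lambda)\mathsf x=\sum_j\mathsf a_jf_j,\qquad l_j(\mathsf x)=\mathsf b_j
\end{equation}
has a unique solution, with $\mathsf a=B(\lambda)\mathsf b$. We call $\det B(\lambda)$ the \emph{reduced determinant}. Changing the choices, or composing $A$ with invertible families, multiplies it by a nonvanishing continuous factor.

We use the following known results. The first item is the odd crossing theorem of Krasnosel'skii; see~\cite[Section II.3]{K}. The other two are the local and global bifurcation theorems of $S^1$-equivariant degree theory~\cite{I,IMV,EGKW}.

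\begin{thm}[Topological bifurcation]\label{abstract}
Let $X$ be a real Hilbert space, let $O\subset\R^d$ be open and connected, and let $\mathcal U\subset O\times X$ be an open set containing $O\times\{0\}$. Let $f:\mathcal U\to X$ be smooth, with $f(\lambda,0)=0$ and with $f(\lambda,\mathsf x)-\mathsf x$ a locally compact map. Suppose that the set $\Sigma$ on which $A(\lambda)=D_2f(\lambda,0)$ is singular is discrete. Let $\mathcal S$ be the closure in $\mathcal U$ of the zeros of $f$ with $\mathsf x\ne0$.
\begin{enumerate}
\item If $d=1$ and the reduced determinant changes sign at $\lambda_0$, then $(\lambda_0,0)\in\mathcal S$.
\end{enumerate}
Now let $d=2$, and suppose that $\mathcal U$ and $f$ are equivariant under an orthogonal action of $S^1$ on $X$. Write $X=\bigoplus_{m\ge0}X_m$, where $X_0$ is the fixed space and $e^{\mathrm it}$ acts on $X_m$ as $e^{\mathrm imt}$. Assume that $A(\lambda)$ is invertible on $X_0$ for all $\lambda\in O$. For $\lambda_0\in\Sigma$ and $m\ge1$, let $\omega_m(\lambda_0)$ be the winding number of the reduced determinant of $A|_{X_m}$ on a small circle about $\lambda_0$.
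\begin{enumerate}
\setcounter{enumi}{1}
\item If $\omega_m(\lambda_0)\ne0$ for some $m$, then $(\lambda_0,0)\in\mathcal S$.
\item If a component $\mathcal C$ of $\mathcal S$ is compact and has no point with $\mathsf x\in X_0\setminus\{0\}$, then $\sum_{(\lambda_0,0)\in\mathcal C}\omega_m(\lambda_0)=0$ for every $m\ge1$.
\end{enumerate}
\end{thm}

To put~\eqref{sys} in this form on any flat torus, define
\begin{align*}
\mathcal A(u,\eta)&=\big(u-\mu\nabla\cdot\bS u-\sigma\nabla\Delta\eta,\ \nabla\cdot u\big),\\
\mathcal B(\gamma,\kappa,u,\eta)&=\Big(w\cdot\nabla u-\mu(\bS u)\nabla\log h+\nabla\eta-\frac\eta h(u+\kappa e_1),\ \mathbb M(w\cdot\nabla\log h)\Big),
\end{align*}
where $\mathbb M$ subtracts the mean. For $h>0$, system~\eqref{sys} is equivalent to
\begin{equation}\label{fixed}
(u,\eta)+\mathcal A^{-1}\mathcal B(\gamma,\kappa,u,\eta)=0 .
\end{equation}
Indeed, the second component of $\mathcal A+\mathcal B=0$ says that $\nabla\cdot(hw)$ is a constant multiple of $h$, and integration shows that the constant is zero.

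The Helmholtz decomposition shows that $\mathcal A:H^s\times H^{s+1}_\bullet\to H^{s-2}\times H^{s-1}_\bullet$ is an isomorphism for every $s$. For $s\ge3/2$, the map $\mathcal B$ is smooth from $\{h>0\}\subset H^s\times H^{s+1}_\bullet$ into $H^{s-1}\times H^s_\bullet$. Thus~\eqref{fixed} is a locally compact perturbation of the identity on $H^2\times H^3_\bullet$, and its solutions are smooth.

\subsection{A priori estimates}

In this subsection we work in the original variables on the torus $\T^2_L$.

\begin{prop}[Compactness]\label{compact}
There is no roll wave in $\mathbf X_L$ with $\kappa=0$, and none that is independent of $x_1$. For each $R$, the roll waves with $|\kappa|\le R$ and $h\ge1/R$ form a relatively compact subset of $\R^2\times\mathbf X_L$.
\end{prop}
\begin{proof}
Test the momentum equation with $u$. The pressure term vanishes because $\nabla\cdot(hu)=\gamma\pd_1\eta$, and so
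\begin{equation}\label{energy}
\int|u|^2+\mu\int h\,\bS u:\nabla u=\kappa\int\eta u_1\le\kappa^2\|\eta\|_{L^2}^2 .
\end{equation}
Next test with $\nabla\log h$. The friction term vanishes since $w\cdot\nabla\log h=-\nabla\cdot w$, and the gravity term is an exact derivative. Integrating the inertial term by parts gives
\begin{equation}\label{entropy}
\int|\nabla\eta|^2+\sigma(\Delta\eta)^2=\int h\,\nabla u:\nabla u^{\mathrm t}-\mu\int h\,\bS u:\nabla^2\log h .
\end{equation}
The identity $\int|\nabla h|^4h^{-2}=\int h^{-1}\nabla\cdot(|\nabla h|^2\nabla h)$ and the Cauchy--Schwarz inequality give $\int|\nabla h|^4h^{-2}\le C\int|\nabla^2h|^2$. Hence $\int h|\nabla^2\log h|^2\le CR\|\eta\|_{H^2}^2$. Both $\nabla u:\nabla u^{\mathrm t}$ and $|\bS u|^2$ are at most $C\,\bS u:\nabla u$. With Korn's inequality we conclude that
\begin{equation}\label{hom}
\|u\|_{H^1}+\|\eta\|_{H^2}\le C_R|\kappa|\,\|\eta\|_{L^2}.
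\end{equation}
This excludes $\kappa=0$. Since $h>0$ has mean one, $\|\eta\|_{L^1}\le2L_1L_2$. Interpolation then shows that both sides of~\eqref{hom} are bounded.

Suppose that $|\gamma_n|\to\infty$ along a sequence of these waves. By~\eqref{hom}, a subsequence of $(u_n,\eta_n)/\|\eta_n\|_{L^2}$ converges weakly in $H^1\times H^2$ to some $(v,\zeta)$ with $\|\zeta\|_{L^2}=1$. We may also assume that $h_n\to h\ge1/R$ uniformly and in $W^{1,4}$. Write the equations as
\begin{align*}
\gamma\pd_1\eta&=\nabla\cdot(hu),\\
\gamma\pd_1(hu)&=\nabla\cdot(hu\otimes u-\mu h\bS u)+u+h\nabla(1-\sigma\Delta)\eta-\kappa\eta e_1 .
\end{align*}
After division by $\|\eta_n\|_{L^2}$, the right sides converge as distributions. Hence $\zeta$, $h$, and $v$ are independent of $x_1$.

Now test with functions of $x_2$ alone, which removes the left sides. The first equation shows that $hv_2$ is constant, and so $v_2=0$ by parity. The second component of the second equation gives $h\,\pd_2(\zeta-\sigma\pd_2^2\zeta)=0$. Thus $\zeta=0$, a contradiction. So $\gamma$ is bounded. The same computation, with~\eqref{energy}, shows that solutions independent of $x_1$ vanish.

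Finally, bounds for $\gamma$ and for $(u,\eta)$ in $H^1\times H^2$ bound $\mathcal B$ in $H^{-1/2}\times H^{1/2}$. Two applications of~\eqref{fixed} then bound $(u,\eta)$ in $H^{5/2}\times H^{7/2}$.
\end{proof}

\begin{prop}[Plane waves do not dry]\label{nodry}
The roll waves in $\mathbf X_L$ that are independent of $x_2$ and have $0<\kappa\le R$ satisfy $\min h\ge c_R>0$.
\end{prop}
\begin{proof}
Here $u_2=0$ and $u_1=\gamma-q/h$ for a constant $q$, so that $hu_1'=q(\log h)'$. The last integral in~\eqref{entropy} therefore vanishes, and
\[
\|\eta\|_{H^2}^2\le Cq^2\int h'^2h^{-3}\le C\kappa^2\|\eta\|_{L^2}^2,
\]
with $C$ independent of $\min h$. So $\kappa$ is bounded away from zero, and by interpolation all three quantities are bounded.

By~\eqref{energy}, $0<\int\eta u_1=q\int(h^{-1}-1)$, and so $q>0$. Integrating the momentum equation gives $\int u_1=0$, and so $\gamma>0$.

Suppose that $\min h_n\to0$. Then $\int h_n'^2h_n^{-3}\to\infty$, whence $q_n\to0$. Along a subsequence, $h_n\to h$ in $C^1$, with $h\in H^2$. The $L^2$ bound on $u_n$ shows that $\gamma_n$ is bounded, so we may assume that $\kappa_n\to\kappa$ and $\gamma_n+\kappa_n\to\bar\gamma>0$.

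Let $0$ be the left endpoint of a component of $\{h>0\}$, so that $h(0)=h'(0)=0$. On that component, $F=hh''-\frac12h'^2$ satisfies
\[
\sigma F'=\bar\gamma-\kappa h+hh'.
\]
The limit $F(0+)$ is zero, since otherwise $|h''|\ge c/x$ near $0$. Thus $g=\sqrt h$ satisfies $2g^3g''=F\ge cx$ near $0$. So $g$ is convex there, with $g\le Cx$ and $g'\ge0$. But then $g''\ge cx^{-2}$, which forces $g'(0+)=-\infty$, a contradiction.
\end{proof}

\subsection{Conclusions}\label{concl}

\begin{proof}[Proof of Theorem~\ref{T1}]
Apply Theorem~\ref{abstract} to~\eqref{fixed} on $X=\mathbf X_L$, with $\lambda=(\gamma,\kappa)\in\R^2$, with $\mathcal U=\{h>0\}$, and with $S^1$ acting by translation in $x_1$. The linearization at the flat state is block diagonal in the Fourier modes. Up to a nonvanishing factor, the block of a frequency $k\ne0$ has determinant
\[
D_k(\gamma,\kappa)=|k|^2(1+\sigma|k|^2)-\gamma^2k_1^2+\mathrm ik_1\big(\kappa-\gamma(1+4\mu|k|^2)\big),
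\]
which is the symbol computed in~\cite{S}, up to sign. The block $k=0$ is invertible.

For $k_1=0$ the determinant never vanishes. For $k_1>0$ it vanishes exactly at $\pm(\gamma(k),\kappa(k))$, and there $(\gamma,\kappa)\mapsto D_k$ has Jacobian $-2\gamma k_1^3$. Hence $\Sigma$ has finitely many points with $|\kappa|\le R$ for each $R$, and none with $\kappa=0$. Each point of $\Sigma$ determines $k_1$ and $|k_2|$. At every point with $\kappa>0$, one of the numbers $\omega_m$ equals $-1$ and the others vanish.

Let $\mathcal C$ be the component of $\mathcal S$ containing $(\gamma_\star,\kappa_\star,0,0)$. By Proposition~\ref{compact}, $\kappa>0$ on $\mathcal C$, and $\mathcal C$ has no nonzero point in $X_0$. The winding numbers cannot sum to zero, so $\mathcal C$ is not compact. By Proposition~\ref{compact} again,
\begin{equation}\label{blow}
\sup_{\mathcal C}\big(\kappa+1/\min h\big)=\infty .
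\end{equation}

Let $\mathscr C$ consist of the nontrivial solutions in $\mathcal C$. At each point of $\Sigma$ the kernel is one complex line and the Jacobian above is nonzero. So the local bifurcation theorem~\cite[Theorem 3.1]{S} applies there, and the nearby nontrivial solutions lie in a continuous image of a punctured disk. Removing the trivial points therefore does not disconnect $\mathcal C$, and $\mathscr C$ is connected. It contains the local family, along which $(\kappa,\min h)\to(\kappa_\star,1)$. The dichotomy follows from~\eqref{blow} and the intermediate value theorem.

If $k_2^\star=0$, repeat the argument in the subspace of functions independent of $x_2$. This yields a connected subset of $\mathcal C$ satisfying~\eqref{blow}. By Proposition~\ref{nodry}, $\kappa$ is unbounded on it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Choose $q$ as in Lemma~\ref{choice}, so small that $\max h>2R$ and $\min h<1/(2R)$. Let $\kappa$ be so large that all results of Section~\ref{linear} apply to the corresponding $\ep$. We may also assume that the plane wave of Lemma~\ref{persist}, which we call $(u_0,\eta_0,\gamma_0)$, satisfies $\max h>R$ and $\min h<1/R$. We keep $\kappa$ fixed and use the coordinates $(x,y)$.

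The unknown is $\mathsf x=(u,\eta,\gamma)-(u_0,\eta_0,\gamma_0)$. The equations are~\eqref{fixed} together with the phase condition $\int\eta\,\pd_x\eta_0=0$. This is again a locally compact perturbation of the identity. By Lemma~\ref{persist}, its linearization is invertible on the $y$-independent functions of period $\ell$ or $2\ell$.

\emph{Step 1: the reduced determinant.} Consider perturbations of transverse wavenumber $k$ with multiplier $e^{\mathrm i\theta}$ over the period $\ell$. We claim that the reduced determinant of the linearization is a nonvanishing continuous multiple of $\det(M(k)-e^{\mathrm i\theta})$.

In~\eqref{border} take the $f_j$ smooth and the $l_j$ to be integrals over one period. Solve the differential equations by variation of constants, starting from an initial value $\mathsf y\in\C^6$. The Bloch condition and the normalization become
\[
\begin{pmatrix}M(k)-e^{\mathrm i\theta}&*\\ *&*\end{pmatrix}\begin{pmatrix}\mathsf y\\ \mathsf a\end{pmatrix}=\begin{pmatrix}0\\ \mathsf b\end{pmatrix}.
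\]
The matrix is invertible, and $B$ is the lower right block of its inverse. Jacobi's identity for complementary minors proves the claim. The same argument over $\R$, for perturbations of period $2\ell$ that have the parities of $\mathbf X_L$, gives a nonvanishing multiple of $\det(M(k)^2-I)$.

\emph{Step 2: bifurcation in case} (a). We work with functions of period $2\ell$ in $x$ and $2\pi/k$ in $y$ that have the parities of $\mathbf X_L$, taking $k$ as the parameter. The function $E(k)=\det(M(k)^2-I)$ is analytic. It has sign $(-1)^{n(k)}$ whenever $M(k)$ has no unimodular eigenvalue. By Proposition~\ref{long} and Lemma~\ref{short}, $E(\ep)>0$ and $E(k)<0$ for large $k$.

Let $k_*$ be the largest point at which $E$ changes sign. The singular set is discrete, since only finitely many harmonics can be singular at once. Near $k_*$ the reduced determinant is a nonvanishing multiple of a finite product $\prod_mE(mk)$, in which only the factor $m=1$ changes sign. The first item of Theorem~\ref{abstract} gives bifurcation.

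\emph{Step 3: bifurcation in case} (b). We work with functions that are periodic under the lattice generated by $(\ell,-\theta/k)$ and $(0,2\pi/k)$. In the coordinates $(x,\,ky+\theta x/\ell)$ they live on a fixed torus, and the equations depend smoothly on $\lambda=(\theta,k)\in\R\times(0,\infty)$. Let $S^1$ act by translation in the second coordinate. The linearization is singular on $X_m$ exactly when $e^{\mathrm im\theta}$ is an eigenvalue of $M(mk)$.

The analytic function $k\mapsto\det(I-M(k)\otimes M(k))$ is not identically zero, by Proposition~\ref{long}. It vanishes whenever the real matrix $M(k)$ has a unimodular eigenvalue. Together with Lemma~\ref{short}, this shows that $\Sigma$ is discrete.

For large $\bar k$, consider the zeros of $\det(M(k)-e^{\mathrm i\theta})$ on the cylinder $(\R/2\pi\mathbb Z)\times[\ep,\bar k]$. By the argument principle, their winding numbers sum to $\pm(n(\bar k)-n(\ep))=\pm2$. By Step 1, $\omega_1\ne0$ at one of them. The second item of Theorem~\ref{abstract} gives bifurcation.

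\emph{Step 4: the bifurcating waves.} In either case we obtain solutions $\mathsf x_n\ne0$ tending to zero, with convergent lattice parameters. For large $n$ they are roll waves with tilt $\kappa$, and they satisfy $\max h>R$ and $0<\min h<1/R$.

By compactness, a subsequence of $\mathsf x_n/\|\mathsf x_n\|$ converges to a nonzero element of the kernel of the linearization. This element has no $y$-independent part, and by Lemma~\ref{surface} its surface component is nonzero. Hence $\pd_y\eta_n\not\equiv0$ for large $n$.

On the other hand, the $y$-average of $\eta_n$ converges to the nonconstant function $\eta_0$. If $e\cdot\nabla\eta_n\equiv0$ for a unit vector $e$, then averaging in $y$ gives $e\cdot e_1=0$, and so $\pd_y\eta_n\equiv0$. This is false for large $n$. These waves are therefore properly two dimensional.
\end{proof}

\end{document}
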